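\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\LPOPT}{\mathsf{LPOPT}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\title{Tight Bicriteria Approximation Algorithms for Demand Matching\\ in Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In demand matching, we select edges of maximum total weight subject to a knapsack constraint at every vertex. Suppose that each capacity may be exceeded by $\beta$ times the largest demand. Pan and Goemans determined the best approximation ratio relative to the natural LP for $\beta=0$ and $\beta\ge1$, leaving the range $0<\beta<1$ open. We give a deterministic algorithm with ratio $3(2-\beta)/2$ throughout this range. It matches their lower bound, so the trade-off on graphs is now known for every $\beta\ge0$.

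We then consider hypergraphs with edges of size at most $k$. For all sufficiently large $k$ and all $0\le\beta<1$, we obtain the ratio $(2-\beta)(k-1+1/k)$, which is optimal relative to the LP whenever $k-1$ is a prime power. This is new even without violation: for these $k$, it lowers Parekh's bound of $2k$ on the integrality gap to the exact value $2(k-1+1/k)$.
\end{abstract}

\section{Introduction}

An instance of the \textsc{$k$-Hypergraph Demand Matching} problem, for $k\ge2$, consists of a hypergraph $H=(V,E)$ whose edges have at most $k$ vertices, \emph{capacities} $b:V\to\QQ_{\ge0}$, \emph{demands} $d:E\to\QQ_{>0}$, and \emph{weights} $w:E\to\QQ_{\ge0}$. Parallel edges are allowed. We write $\delta(v)$ for the set of edges containing $v$, and $f(S):=\sum_{e\in S}f(e)$ for a function or vector $f$. The task is to maximize $w(M)$ over all $M\subseteq E$ with $d(M\cap\delta(v))\le b(v)$ for every $v$. The case $k=2$ is the \textsc{Demand Matching} problem of Shepherd and Vetta \cite{SV}. Let $\LPOPT$ be the optimum of the natural relaxation
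\begin{equation}\tag{LP}\label{eq:lp}
\max\Big\{w^\T x:\ \sum_{e\in\delta(v)}x_ed(e)\le b(v)\ \ \forall v\in V,\quad x\in[0,1]^E\Big\}.
\end{equation}
We make the usual \emph{no-bottleneck assumption} that $d(e)\le b(v)$ whenever $v\in e$. We also discard isolated vertices, and pad each edge $e$ to size exactly $k$ with new vertices of capacity $d(e)$. These last two steps affect neither the problem nor its relaxation.

Let $d_{\max}:=\max_e d(e)$. Following Pan and Goemans \cite{PG}, an \emph{$(\alpha,\beta)$-bicriteria approximation with respect to \eqref{eq:lp}} is a polynomial-time algorithm that returns $M\subseteq E$ with
\[
w(M)\ge\LPOPT/\alpha\qquad\text{and}\qquad d(M\cap\delta(v))\le b(v)+\beta d_{\max}\quad\forall v\in V.
\]
Let $\alpha_k(\beta)$ be the infimum of all $\alpha$ for which such a set exists in every instance, so that $\alpha_k(0)$ is the integrality gap. Statements about running time assume that $\beta$ is rational. Throughout, $\kappa:=k-1+1/k$.

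For graphs, Shepherd and Vetta \cite{SV} and Parekh \cite{P} showed that $\alpha_2(0)=3$. Pan and Goemans \cite[Theorems 1.2 and 1.3]{PG} proved that $\alpha_2(\beta)=\max\{1,(10-3\beta)/6\}$ for $\beta\ge1$, with a matching algorithm. For $0<\beta<1$ they proved $\alpha_2(\beta)\ge3(2-\beta)/2$, but to our knowledge no upper bound below $3$ was known there. For hypergraphs, Parekh \cite{P} showed that $\alpha_k(0)\le2k$, and that $\alpha_k(0)\ge2\kappa$ when $k-1$ is a prime power. Pan and Goemans gave a greedy $(k,1)$-bicriteria approximation.

\subsection{Main Contribution}

We show that $(2-\beta)\kappa$ is achievable for all $0\le\beta<1$, both when $k=2$ and when $k$ is large. Table~\ref{tab} compares our results with earlier ones. All of our algorithms are deterministic.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Range of $k$ & Previous upper bound & This paper & Lower bound\\ \hline\hline
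$k=2$ & $3$ \cite{P} & $3(2-\beta)/2$ & $3(2-\beta)/2$ \cite{PG}\\ \hline
$k\ge k_0$ & $2k$ \cite{P,PP} & $(2-\beta)\kappa$ & $(2-\beta)\kappa$\\ \hline
$3\le k<k_0$ & $2k$ \cite{P,PP} & $\min\{(2-\beta)k,\ \kappa/\beta\}$ & $(2-\beta)\kappa$
\end{tabular}
\caption{Bounds on $\alpha_k(\beta)$ for $0\le\beta<1$. In the last two rows, the lower bound assumes that $k-1$ is a prime power.}
\label{tab}
\end{table}

\subsubsection{The Complete Trade-Off for Graphs}

\begin{theorem}\label{thm:graph}
For $0\le\beta<1$, the \textsc{Demand Matching} problem has a $(3(2-\beta)/2,\beta)$-bicriteria approximation with respect to \eqref{eq:lp}.
\end{theorem}

Together with the results of \cite{PG} quoted above, this determines the whole curve.

\begin{corollary}
We have
\[
\alpha_2(\beta)=\begin{cases}3(2-\beta)/2&\text{if }0\le\beta<1,\\ (10-3\beta)/6&\text{if }1\le\beta\le4/3,\\ 1&\text{if }\beta\ge4/3.\end{cases}
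\]
\end{corollary}

The outline of the algorithm is that of Parekh's $3$-approximation \cite{P}: break the cycles formed by the fractional edges of an extreme point, round the remaining forest, and add the integral edges last. The new ingredient is a distribution at each vertex (Lemma~\ref{lem:local}). It loses only a factor of $2-\beta$, and it leaves room for all integral edges except with probability at most $(1-\beta)/(2-\beta)$.

\subsubsection{Local Ratio Algorithms for Hypergraphs and a Matching Lower Bound}

\begin{theorem}\label{thm:large}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and $0\le\beta<1$, the \textsc{$k$-Hypergraph Demand Matching} problem has a $((2-\beta)\kappa,\beta)$-bicriteria approximation with respect to \eqref{eq:lp}.
\end{theorem}

\begin{proposition}\label{prop:tight}
If $k=2$ or $k-1$ is a prime power, then $\alpha_k(\beta)\ge(2-\beta)\kappa$ for $0\le\beta<1$.
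\end{proposition}

Two standard arguments pull in different directions here. The bound $2k$ is proved by removing an edge of smallest demand \cite{P,PP}. The saving from $k$ to $\kappa$ for hypergraph matching is proved by removing an edge of large LP value \cite{CL}. There need not be an edge of both kinds. We instead average over all edges, weighting each by its LP value times a very slowly decreasing function of its demand. We also relax the LP slightly, so that edges of very different demands can be counted separately.

Our constant $k_0$ is very large, and we do not prove the bound $(2-\beta)\kappa$ for $3\le k<k_0$. For those $k$, the following simpler result comes within an additive $2$ of it.

\begin{theorem}\label{thm:all}
For all $k\ge2$ and $0\le\beta\le1$, the \textsc{$k$-Hypergraph Demand Matching} problem has a $(\min\{(2-\beta)k,\kappa/\beta\},\beta)$-bicriteria approximation with respect to \eqref{eq:lp}, where $\kappa/0:=\infty$.
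\end{theorem}

\subsection{Further Relevant Work}

Goemans and Pan \cite{GP} recently used a stronger relaxation to obtain a randomized $(3/2+\sqrt2+\varepsilon)$-approximation for graphs without violation. The ratio in Theorem~\ref{thm:graph} is smaller once $\beta>1-2\sqrt2/3\approx0.0572$. Below that threshold, no algorithm with respect to \eqref{eq:lp} can match theirs.

The ratio $\kappa$ was established for hypergraph matching by F\"uredi, Kahn and Seymour \cite{FKS}, and made algorithmic by Chan and Lau \cite{CL}. It was extended to $b$-matching by Parekh and Pritchard \cite{PP}, and to an arbitrary matroid at each vertex by Cong and Zhao \cite{CZ}. The term $\kappa/\beta$ in Theorem~\ref{thm:all} also follows from \cite{CZ} and the rounding of Shmoys and Tardos \cite{ST}. We reprove the matroid case we need because it must be combined with knapsack constraints, which are the main difficulty.

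Bansal, Korula, Nagarajan and Srinivasan \cite{BKNS} studied the more general problem in which an edge may have different demands at different vertices. Their gap of $2k-1$, which is quoted in \cite{PP}, uses this freedom, so it does not conflict with Theorem~\ref{thm:large}. Their algorithm for large capacities gives $\alpha_k(1)=O(\sqrt k)$. Thus at $\beta=1$, Theorem~\ref{thm:all} is of interest only for small $k$.

\subsection{Organization of This Paper}

Section~\ref{sec:vertex} contains two lemmas about a single vertex. Section~\ref{sec:graph} proves Theorem~\ref{thm:graph}. Section~\ref{sec:lr} sets up the local ratio framework and proves Theorem~\ref{thm:all}. Section~\ref{sec:knap} proves Theorem~\ref{thm:large}, and Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}.

\section{Rounding at a Single Vertex}\label{sec:vertex}

Fix $0\le\beta\le1$, and define
\[
\sigma:=2-\beta,\qquad \Delta_v:=\max_{e\in\delta(v)}d(e),\qquad B_v:=b(v)+\beta\Delta_v.
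\]
Note that $\Delta_v\le\min\{b(v),d_{\max}\}$. Our algorithms in fact keep the total demand at $v$ within $B_v$.

Order each $\delta(v)$ by nonincreasing demand. Given $S\subseteq\delta(v)$ and $x\in[0,1]^S$, place half-open intervals $J_e$ of length $x_e$ consecutively on $[0,\infty)$ in this order, as in \cite{ST}. Let $D(t):=d(e)$ for $t\in J_e$, and $D(t):=0$ beyond the last interval. Then $D$ is nonincreasing, $D\le\Delta_v$, and $\int_0^\infty D=\sum_{e\in S}x_ed(e)$.

\begin{lemma}\label{lem:local}
Let $S\subseteq\delta(v)$, $x\in[0,1]^S$, and $r\ge\sum_{e\in S}x_ed(e)$. Call $A\subseteq S$ \emph{heavy} if $d(A)>r+\beta\Delta_v$. In polynomial time, we can compute a distribution on at most $|S|+2$ sets $A\subseteq S$ such that
\begin{enumerate}
\item[(a)] $\Pr[e\in A]=x_e/\sigma$ for all $e\in S$;
\item[(b)] $\Pr[A\text{ is heavy}]\le(1-\beta)/\sigma$, and every heavy set in the support is a singleton.
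\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t$ uniformly from $[0,\sigma)$. Let $X_t:=\{t\}$ if $t<1-\beta$, and $X_t:=\{t,t+1,t+2,\dots\}$ otherwise. Let $A$ consist of the edges $e$ for which $J_e$ meets $X_t$. The sets $X_t$ partition $[0,\infty)$, and each meets $J_e$ at most once because $x_e\le1$. This gives (a).

If $t<1-\beta$, then $|A|\le1$. Otherwise, since $D$ is nonincreasing,
\[
d(A)=D(t)+\sum_{j\ge1}D(t+j)\le D(t)+\int_t^\infty D\le D(t)+r-tD(t)\le r+\beta\Delta_v.
\]
This gives (b). Finally, as $t$ increases, $A$ changes only at $t=1-\beta$ and when $X_t$ contains the right endpoint of some $J_e$. Each endpoint accounts for one value of $t$.
\end{proof}

The second lemma is the rounding bound of Shmoys and Tardos \cite{ST} with a scaling parameter. A \emph{prefix} is an initial segment of the order on $\delta(v)$.

\begin{lemma}\label{lem:chain}
Let $x$ be feasible in \eqref{eq:lp} and let $\rho\ge1$. If $A\subseteq\delta(v)$ satisfies $|A\cap U|\le\lceil x(U)/\rho\rceil$ for every prefix $U$, then $d(A)\le\Delta_v+b(v)/\rho$.
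\end{lemma}

\begin{proof}
The first edge of $A$ has demand at most $\Delta_v$. Let $e$ be its $i$th edge, with $i\ge2$. The prefix $U$ ending at $e$ has $x(U)>(i-1)\rho$, so $D\ge d(e)$ on $[0,(i-1)\rho]$. Hence $d(e)\le\rho^{-1}\int_{(i-2)\rho}^{(i-1)\rho}D$. Now sum over $i$.
\end{proof}

\section{Forest Rounding Algorithm}\label{sec:graph}

In this section $k=2$. We begin with the known structure of extreme points.

\begin{lemma}[\cite{SV}]\label{lem:ext}
Let $x$ be an extreme point of \eqref{eq:lp}, and let $F:=\{e:0<x_e<1\}$. Then $F$ can be partitioned into $F_1,F_2,F_3$ so that each $F\setminus F_i$ is a forest.
\end{lemma}

\begin{proof}
The incidence vectors of the edges in $F$ are linearly independent, since a dependence with coefficients $y_e$ would let us move each $x_e$ by $\pm\varepsilon y_e/d(e)$. Hence $F$ has no even cycle, and in particular no parallel edges. Also, no component of $F$ has more edges than vertices. So the cycles of $F$ are disjoint and have length at least $3$. Put an edge of each cycle into each $F_i$, and place the remaining edges arbitrarily.
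\end{proof}

On a forest, consistent local distributions can be combined without loss.

\begin{lemma}\label{lem:glue}
Let $T\subseteq E$ be a forest. For each $v$, let $\mathcal D_v$ be an explicitly listed distribution on subsets of $T\cap\delta(v)$. Suppose that each edge $uv\in T$ has the same probability under $\mathcal D_u$ and $\mathcal D_v$. In polynomial time, we can list a distribution on sets $N\subseteq T$ such that $N\cap\delta(v)$ has distribution $\mathcal D_v$ for every $v$.
\end{lemma}

\begin{proof}
Root each component and process parents before children. Maintain a list of partial outcomes with probabilities, starting from the empty outcome.

Suppose that $v$ has parent edge $e$. This is the only edge at $v$ decided so far. The listed outcomes containing $e$ have the same total probability as the sets of $\mathcal D_v$ containing $e$. Lay both collections out along an interval of this length, and merge outcomes with sets according to the common refinement. Do the same for the outcomes and sets not containing $e$. At a root, merge the whole list with $\mathcal D_v$ in this way.

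Each step preserves the distributions at earlier vertices and adds at most $|\supp\mathcal D_v|$ entries. All probabilities are obtained by addition and subtraction.
\end{proof}

\begin{algorithm}[ht]
\caption{Forest rounding for \textsc{Demand Matching}.}\label{alg}
\KwIn{an instance with $k=2$, and $0\le\beta<1$.}
\KwOut{$M\subseteq E$.}
Find an optimal extreme point $x$ of \eqref{eq:lp}. Let $I:=\{e:x_e=1\}$, and let $F,F_1,F_2,F_3$ be as in Lemma~\ref{lem:ext}.\\
For each $v$, let $r_v:=b(v)-d(I\cap\delta(v))$, and let $A_v$ be the random set given by Lemma~\ref{lem:local} for $S=F\cap\delta(v)$ and $r=r_v$.\\
\For{$i=1,2,3$}{
Apply Lemma~\ref{lem:glue} to the forest $F\setminus F_i$ and the distributions of the sets $A_v\setminus F_i$.\\
\ForEach{$N$ in the support of the resulting distribution}{
Mark every vertex $v$ with $d(N\cap\delta(v))>r_v+\beta\Delta_v$.\\
Record the candidate $N\cup\{e\in I: e\text{ has no marked endpoint}\}$.
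}}
\Return{a candidate of maximum weight}
\end{algorithm}

The hypothesis of Lemma~\ref{lem:glue} holds in Algorithm~\ref{alg}, because each $e\in F\setminus F_i$ has probability $x_e/\sigma$ at both endpoints. By the preceding lemmas, the algorithm runs in polynomial time.

\begin{lemma}\label{lem:cap}
Every candidate $M$ satisfies $d(M\cap\delta(v))\le B_v$ for all $v$.
\end{lemma}

\begin{proof}
If $v$ is unmarked, then $d(M\cap\delta(v))\le d(I\cap\delta(v))+r_v+\beta\Delta_v=B_v$. If $v$ is marked, then $M$ has no edge of $I$ at $v$. Moreover, $N\cap\delta(v)$ is contained in a heavy set in the support of $A_v$, so it is a single edge. Its demand is at most $b(v)$.
\end{proof}

\begin{lemma}\label{lem:wt}
Some candidate has weight at least $\frac{2}{3\sigma}\LPOPT$.
\end{lemma}

\begin{proof}
Choose $i\in\{1,2,3\}$ uniformly, sample $N$ from the $i$th distribution, and let $M$ be the resulting candidate. Each $e\in F$ lies in $M$ with probability $\frac23\cdot x_e/\sigma$.

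A vertex $v$ is marked with the probability that $A_v$ is a heavy singleton $\{e\}$ and $e\notin F_i$, where $A_v$ and $i$ are independent. This is at most $\frac23\cdot(1-\beta)/\sigma$. By the union bound, each $e\in I$ lies in $M$ with probability at least
\[
1-\frac{4(1-\beta)}{3\sigma}=\frac{2+\beta}{3\sigma}\ge\frac{2}{3\sigma}.
\]
Hence the expected weight of $M$ is at least $\frac2{3\sigma}w^\T x$.
\end{proof}

Theorem~\ref{thm:graph} follows from Lemmas~\ref{lem:cap} and~\ref{lem:wt}.

\section{Local Ratio Framework}\label{sec:lr}

We use the fractional local ratio method \cite{BHNSS} in the following form.

\begin{lemma}\label{lem:lr}
Let $\mathcal F\subseteq2^E$ be a nonempty downward-closed family with a polynomial-time membership test. Let $\mathcal P\subseteq\RR^E_{\ge0}$ be an explicitly given downward-closed polytope. Suppose that for every nonzero extreme point $z$ of $\mathcal P$ we can compute, in polynomial time, a nonzero $h\in\QQ_{\ge0}^{\supp z}$ such that
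\[
h^\T z\le\alpha\,h(M)\quad\text{for every $M$ that is maximal in $\mathcal F$ among the subsets of $\supp z$.}
\]
Then we can find $M\in\mathcal F$ with $\alpha\,w(M)\ge\max_{z\in\mathcal P}w^\T z$ in polynomial time.
\end{lemma}

\begin{proof}
Take an optimal extreme point $z$. If $z=0$, return $\emptyset$. Otherwise delete the edges outside $\supp z$, which amounts to passing to a face of $\mathcal P$. Take the largest $\varepsilon$ with $w':=w-\varepsilon h\ge0$, and an edge $e$ with $w'(e)=0$.

Recursing without $e$ gives $M'\in\mathcal F$ with $\alpha w'(M')\ge w'^\T z$, because setting $z_e=0$ preserves feasibility and the value under $w'$. Extend $M'$ to a maximal set $M\in\mathcal F$ within $\supp z$. Then
\[
\alpha w(M)\ge\alpha w'(M')+\varepsilon\alpha h(M)\ge w'^\T z+\varepsilon h^\T z=w^\T z.
\]
There are at most $|E|$ steps. Each applies to $w$ a linear map of polynomial size, so all numbers have polynomial size.
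\end{proof}

\subsection{An Averaging Argument}\label{sec:avg}

Let $x^\star$ be optimal in \eqref{eq:lp}, and let $\rho\ge1$. We will equip each vertex $v$ with
\begin{itemize}
\item a downward-closed family of \emph{admissible} subsets of $\delta(v)$, each of demand at most $B_v$;
\item linear packing constraints on $(z_e)_{e\in\delta(v)}$ that are satisfied by $2x^\star/\rho$.
\end{itemize}
Let $\mathcal F$ consist of the sets admissible at every vertex, and let $\mathcal P$ consist of all $z\in[0,2]^E$ satisfying every constraint. Applying Lemma~\ref{lem:lr} with $\alpha=2\kappa$ then gives a $(\rho\kappa,\beta)$-bicriteria approximation.

Fix a nonzero extreme point $z$ of $\mathcal P$. From now on we consider only edges in its support, while the constraints and the numbers $\Delta_v,B_v$ remain unchanged. Call $e$ \emph{fractional} if $z_e<2$. In the matrix of tight vertex constraints, the columns of the fractional edges are linearly independent. Choose a nonsingular square submatrix with these columns, and a nonzero term of its determinant. This \emph{assigns} the fractional edges to distinct, linearly independent tight constraints, each edge to a constraint in which it appears.

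Let $\phi_e>0$ be multipliers, to be chosen later. Let $\Lambda_v$ be the sum of $\phi_e$ over the edges assigned to constraints of $v$. An admissible set $A$ \emph{blocks} $e\in\delta(v)\setminus A$ at $v$ if $A\cup\{e\}$ is not admissible. A \emph{charge} at $v$ is a vector $h_v\ge0$ supported on $\delta(v)$ such that
\[
h_v(A)\ge\sum_{e\text{ blocked by }A}\phi_ez_e\qquad\text{for every admissible }A.
\]
Put $\theta:=1-1/k$. Let $q_e:=(z_e-2/k)^2$ if $e$ is fractional, and $q_e:=z_e^2-4z_e/k$ otherwise. In both cases $q_e\ge0$. Define
\begin{equation}\label{eq:g}
g_e:=z_e\Big(z_e-2-\frac{2\theta}k\Big)-\theta q_e
=z_e\Big(\frac{z_e}k-2+\frac{2\theta}k\Big)-\frac{4\theta}{k^2}\mathbf 1[e\text{ fractional}].
\end{equation}
Finally, let
\[
\Phi_v:=h_v^\T z+\sum_{e\in\delta(v)}\phi_eg_e+\frac{4\theta}k\Lambda_v.
\]

\begin{lemma}\label{lem:avg}
Suppose that every vertex has a charge with $\Phi_v\le0$. Let $h(e):=\phi_ez_e+\sum_{v\in e}h_v(e)$. Then every maximal $M\in\mathcal F$ satisfies
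\[
h^\T z\le2\kappa\sum_e\phi_ez_e\le2\kappa\,h(M).
\]
\end{lemma}

\begin{proof}
Each edge has exactly $k$ vertices, and each fractional edge is assigned once. So when we sum $\Phi_v$ over $v$, the terms $\Lambda_v$ cancel the indicator terms in \eqref{eq:g}. Since $\kappa=k-\theta$,
\[
0\ge\sum_v\Phi_v=\sum_vh_v^\T z+\sum_e\phi_ez_e(z_e-2\kappa)=h^\T z-2\kappa\sum_e\phi_ez_e.
\]
The second inequality holds because every edge outside $M$ is blocked by $M\cap\delta(v)$ at some $v$.
\end{proof}

\subsection{Matroid Vertices}

At a \emph{matroid vertex} $v$, let $r(U):=\lceil x^\star(U)/\rho\rceil$ for each prefix $U$ of $\delta(v)$. A set $A$ is admissible if $|A\cap U|\le r(U)$ for all $U$. The constraints are $z(U)\le2r(U)$, and $2x^\star/\rho$ satisfies them. By Lemma~\ref{lem:chain}, we may make $v$ a matroid vertex whenever
\begin{equation}\label{eq:matroid}
\Delta_v+b(v)/\rho\le B_v.
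\end{equation}

\begin{lemma}\label{lem:matroid}
If $\phi\equiv1$ and $v$ is a matroid vertex, then $h_v(e):=2-z_e$ is a charge with $\Phi_v\le0$.
\end{lemma}

\begin{proof}
Let $A$ be admissible. Every blocked edge lies in the longest prefix $U$ with $|A\cap U|=r(U)$. Hence the blocked edges have total value at most
\[
z(U)-z(A\cap U)\le2|A\cap U|-z(A\cap U)\le h_v(A).
\]
Next, two tight prefixes with the same value of $r$ contain the same edges of $\supp z$. So the constraints of $v$ that receive an edge have distinct positive integer values $r(U)\le z(\delta(v))/2$. Thus $\Lambda_v\le z(\delta(v))/2$, and \eqref{eq:g} gives $\Phi_v\le\frac{2\theta}k\big(2\Lambda_v-z(\delta(v))\big)\le0$.
\end{proof}

Call $v$ \emph{narrow} if $b(v)<\sigma\Delta_v$, and \emph{wide} otherwise. Using $\sigma+\beta=2$, we have
\begin{equation}\label{eq:nw}
\sigma B_v\ge2b(v)\ \text{ if $v$ is narrow},\qquad
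B_v\ge2\Delta_v\ \text{ and }\ B_v-\Delta_v\ge b(v)/\sigma\ \text{ if $v$ is wide}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\beta>0$, then \eqref{eq:matroid} holds at every vertex for $\rho=1/\beta$, because $\Delta_v\le b(v)$. Lemmas~\ref{lem:lr}--\ref{lem:matroid} give the ratio $\kappa/\beta$. When $\beta\ge1-1/k$, we have $\sigma\beta\ge1-1/k^2\ge\kappa/k$, so this ratio is at most $\sigma k$.

For $\beta<1-1/k$, we adapt the argument of \cite{P,PP} to obtain the ratio $\sigma k$. Apply Lemma~\ref{lem:lr} to the polytope of \eqref{eq:lp} and the sets of demand at most $B_v$ at every $v$. Given an extreme point $x$, let $e$ have minimum demand in $\supp x$, and put $u_v:=\max\{B_v-d(e),d(e)\}$. A subset of $\supp x$ that blocks $e$ at $v$ has demand at least $u_v$. Let $h(e):=1$, and $h(f):=\sum_{v\in e\cap f}d(f)/u_v$ for $f\ne e$. Then $h(M)\ge1$ for every maximal $M$, while
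\[
h^\T x\le x_e+\sum_{v\in e}\frac{b(v)-x_ed(e)}{u_v}.
\]
The right side is affine in $x_e$. At $x_e=1$ it is at most $k+1\le\sigma k$. At $x_e=0$ it is at most $\sigma k$, since $u_v\ge\max\{B_v/2,B_v-\Delta_v\}\ge b(v)/\sigma$ by \eqref{eq:nw}.
\end{proof}

\section{Tight Guarantee for Large $k$}\label{sec:knap}

We now prove Theorem~\ref{thm:large}, using Section~\ref{sec:avg} with $\rho=\sigma$. Asymptotic notation refers to $k\to\infty$ and is uniform in $\beta$ and the instance. We assume throughout that $k$ is sufficiently large.

\subsection{The Relaxation}

Let $\nu:=k\lceil\sqrt{\ln k}\,\rceil$. We take $\phi_e:=d(e)^{-p}$, with $p$ chosen as follows.
\begin{itemize}
\item If $\beta>1/3$, let $p:=0$. Wide vertices are matroid vertices, which is allowed by \eqref{eq:matroid} and \eqref{eq:nw}. Narrow vertices are \emph{knapsack vertices}.
\item If $\beta\le1/3$, let $p:=1/\nu$. All vertices are knapsack vertices.
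\end{itemize}
In both cases $p=o(1/k)$.

At a knapsack vertex $v$, the \emph{size} of $e$ is $s_e:=d(e)/B_v\in(0,1]$. A set $A$ is admissible if $s(A)\le1$. Let $\lambda_v:=1$ if $v$ is narrow, and $\lambda_v:=6/5$ if $v$ is wide. Put $t_0:=1/1000$, and $t_j:=2^{-j\nu}$ for $j\ge1$. The constraints of $v$ are
\begin{equation}\tag{C$_j$}
\sum_{e\in\delta(v):\,s_e>t_j}z_es_e\le\lambda_v+\frac{1-2^{-j}}k\qquad(j=0,1,2,\dots).
\end{equation}
We stop at the first $j$ whose sum includes all of $\delta(v)$, so there are polynomially many constraints. They hold for $z=2x^\star/\sigma$, because $2b(v)/(\sigma B_v)\le\lambda_v$. For narrow vertices this is \eqref{eq:nw}, and for wide knapsack vertices it follows from $\sigma\ge5/3$.

The increasing right-hand sides ensure that a constraint involving very small edges is tight only if those edges carry appreciable value. This is what will let us bound $\Lambda_v$.

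\subsection{The Charges}

Fix a knapsack vertex $v$. Call $e\in\delta(v)$ \emph{large} if $s_e>1/2$, and \emph{small} otherwise. Define two nonnegative functions on ordered pairs of edges:
\[
\begin{array}{c|ccc}
&\text{both large}&\text{exactly one large}&\text{both small}\\ \hline
K_1(e,f)&1&s_e+s_f&s_e/2+s_f\\
K_2(e,f)&1&2(s_e+s_f)-1&2s_f
\end{array}
\]

\begin{lemma}\label{lem:block}
Suppose that $A$ blocks $e$ at $v$. Then $a(A)\ge1$ for each of the vectors
\[
a(f)=1,\qquad a(f)=K_1(e,f),\qquad a(f)=K_2(e,f),\qquad a(f)=\frac{s_f}{1-s_e}
\]
on $\delta(v)\setminus\{e\}$, where the last is used only if $e$ is small.
\end{lemma}

\begin{proof}
We have $s(A)\le1<s_e+s(A)$. In particular $A\ne\emptyset$, and the first and last claims follow. For $K_1$ and $K_2$, count the large edges in $A\cup\{e\}$.

If there are at least two, then $e$ is one of them, and some $f\in A$ contributes $1$. If there is exactly one, choose $f\in A$ so that $e$ or $f$ is large. Every other $f'\in A$ is small, so it contributes at least $s_{f'}$ under $K_1$ and at least $2s_{f'}$ under $K_2$. The totals are at least $s_e+s(A)>1$ and $2(s_e+s(A))-1>1$, respectively. If there is none, then $|A|\ge2$ and $s(A)>1/2$. The totals are then at least $s_e+s(A)>1$ and $2s(A)>1$.
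\end{proof}

For each $e\in\delta(v)$, let $a_{v,e}$ be a vector from Lemma~\ref{lem:block} minimizing $a^\T z$, and let $c_e$ be this minimum. Then $h_v:=\sum_{e\in\delta(v)}\phi_ez_ea_{v,e}$ is a charge, and
\begin{equation}\label{eq:Phi}
\Phi_v=\sum_{e\in\delta(v)}\phi_e(z_ec_e+g_e)+\frac{4\theta}k\Lambda_v.
\end{equation}

\begin{lemma}\label{lem:main}
Every knapsack vertex satisfies $\Phi_v\le0$.
\end{lemma}

\begin{proof}
The sign of $\Phi_v$ is unchanged by scaling $\phi$, so we may take $\phi_e=(2s_e)^{-p}\ge1/2$. All sums below are over $\delta(v)$, which we may assume to be nonempty. Write
\[
m:=\sum z_e,\qquad m_\phi:=\sum\phi_ez_e,\qquad\ell:=\sum z_es_e\le\lambda_v+1/k.
\]

\emph{Bounding $\Lambda_v$.} If some constraint is tight, then $m\ge\ell\ge1$. For $j\ge1$, let $G_j:=\{e:t_j<s_e\le t_{j-1}\}$. If (C$_j$) is tight, subtracting (C$_{j-1}$) shows that $\sum_{e\in G_j}z_es_e\ge2^{-j}/k$. Hence
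\begin{equation}\label{eq:mass}
z(G_1)\ge500/k\ \text{ if (C$_1$) is tight},\qquad z(G_j)\ge k\ \text{ if (C$_j$) is tight and }j\ge2.
\end{equation}
An edge assigned to (C$_0$) or (C$_1$) has multiplier at most $2$. An edge assigned to (C$_j$) with $j\ge2$ has multiplier at most twice that of any edge in $G_j$. Therefore $\Lambda_v\le4+m_\phi$. Since $\Lambda_v=0$ unless $m_\phi\ge1/2$, we get $\Lambda_v\le9m_\phi$. Moreover, $\Lambda_v\le4$ if $m<k$.

By \eqref{eq:g}, we have $g_e\le z_e(-2+4/k)$. So $\Phi_v\le0$ holds whenever
\begin{equation}\label{eq:suff}
\sum\phi_ez_ec_e\le(2-40/k)\,m_\phi.
\end{equation}

\emph{Wide vertices.} Here all edges are small, by \eqref{eq:nw}. Since $\phi_e$ is nonincreasing in $s_e$, Chebyshev's sum inequality gives $m\sum\phi_ez_es_e\le\ell m_\phi$. Using $K_1$,
\[
\sum\phi_ez_ec_e\le\frac m2\sum\phi_ez_es_e+\ell m_\phi\le\frac32\ell m_\phi\le(1.8+o(1))m_\phi.
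\]
This proves \eqref{eq:suff}.

\emph{Narrow vertices.} From now on $\lambda_v=1$. Let $m_L,\ell_L$ and $m_S,\ell_S$ be the parts of $m,\ell$ contributed by the large and the small edges. By (C$_0$), we have $\ell_L\le m_L\le2\ell_L\le2$. Let
\[
T_L:=2\ell_L-m_L\ge0,\qquad T_S:=m_S-2\ell_S\ge0,\qquad W:=T_L+T_S=\sum z_e|1-2s_e|.
\]
Let $Q_i:=\sum_{e,f}z_ez_fK_i(e,f)$, including the terms $e=f$. Then $\sum z_ec_e\le\min\{Q_1,Q_2\}$. Expanding the definitions gives
\begin{align}
Q_1&=m_L^2+2m_S\ell_L+2m_L\ell_S+\tfrac32m_S\ell_S=2m\ell-m_LT_L-\tfrac12m_S\ell_S,\label{eq:Q1}\\
Q_2&=m_L^2+2m_ST_L+4m_L\ell_S+2m_S\ell_S=2m\ell-m_LW+m_ST_L.\label{eq:Q2}
\end{align}

\emph{Case 1: $m\ge\sqrt k$.} We verify \eqref{eq:suff}. Suppose first that $\beta>1/3$, so $\phi\equiv1$. Every size is at most $1/(1+\beta)\le3/4$, and hence $T_L\le\frac23\ell_L$. Since $m_L\le2$, the middle expressions in \eqref{eq:Q1} and \eqref{eq:Q2} give
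\[
\sum z_ec_e\le\frac{Q_1+Q_2}2\le m\Big(\ell_L+T_L+\frac74\ell_S\Big)+O(1)\le\Big(\frac74+o(1)\Big)m.
\]

Now suppose that $\beta\le1/3$. Let $\eta:=p\ln(\sqrt k/3)$, so that $\eta\to0$ and $k\eta\to\infty$. Jensen's inequality gives $m_\phi/m\ge(m/(2\ell))^p\ge1+\eta$. We have $K_1(e,f)\le s_e+s_f$ for every pair, with a saving of $s_e/2$ when both edges are small. Thus
\[
\sum\phi_ez_ec_e\le\ell m_\phi+m\sum_{e\text{ large}}\phi_ez_es_e+\Big(m-\frac{m_S}2\Big)\sum_{e\text{ small}}\phi_ez_es_e.
\]
The sum over large edges is at most $\ell_L$, since $\phi_e\le1$ there. The sum over small edges is at most $\ell_Sm_\phi/m_S$, by Chebyshev's sum inequality. Also, $(m-m_S/2)/m_S=1/2+o(1)\le1/(1+\eta)$. Therefore
\[
\sum\phi_ez_ec_e\le\ell m_\phi\Big(1+\frac1{1+\eta}\Big)\le(2-40/k)m_\phi,
\]
where we used $\ell\le1+1/k$ and $k\eta\to\infty$.

For the other two cases, we cap the multipliers. Let $\psi_e:=\min\{\phi_e,2^p\}$. If $\psi_e\ne\phi_e$, then $s_e<1/4$, so the last vector of Lemma~\ref{lem:block} gives $c_e\le\frac43\ell$. For such an edge, $z_ec_e+g_e\le0$. Hence \eqref{eq:Phi} yields
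\begin{equation}\label{eq:psi}
\Phi_v\le\sum\psi_e(z_ec_e+g_e)+\frac{4\theta}k\Lambda_v,\qquad\text{and}\qquad|\psi_e-1|=O(p\,|1-2s_e|).
\end{equation}

\emph{Case 2: $m<\sqrt k$ and $m_S\ge1/2$.} We claim that $\min\{Q_1,Q_2\}\le2m-1/200$. If $\ell\le0.9$, then $Q_1\le1.8m\le2m-0.1$. So assume that $\ell>0.9$. Since $2m\ell\le2m+2/\sqrt k$, the claim follows from \eqref{eq:Q1} unless $m_LT_L+\frac12m_S\ell_S<0.01$. In that event $\ell_S\le0.04$, so $m_L\ge\ell_L\ge0.86$ and $T_L\le0.02$. Then \eqref{eq:Q2} gives
\[
2m\ell-Q_2\ge m_LT_S-m_ST_L=m_S(m_L-T_L)-2m_L\ell_S\ge0.42-0.16.
\]
This proves the claim. By \eqref{eq:psi}, $g_e\le z_e(-2+4/k)$ and $\Lambda_v\le4$, we conclude that
\[
\Phi_v\le-1/200+O(m/k)+16/k<0.
\]

\emph{Case 3: $m_S<1/2$.} Here $m<5/2$. The first vector of Lemma~\ref{lem:block} gives $c_e+z_e\le m$, and \eqref{eq:g} gives
\[
z_ec_e+g_e=z_e(c_e+z_e-2-2\theta/k)-\theta q_e.
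\]
So we are done if $m\le2$ and $\Lambda_v=0$. Otherwise $m>2$ or $\ell\ge1$, and either condition implies $m_L\ge3/4$.

We have $K_2(e,e)=1$ for large $e$, and $K_2(e,e)=2s_e$ for small $e$. Hence, by \eqref{eq:Q2},
\[
\sum z_e(c_e+z_e)\le Q_2+\sum_{e\text{ small}}z_e^2(1-2s_e)\le Q_2+m_ST_S=2m\ell-(m_L-m_S)W\le2m\ell-\frac W4.
\]
By (C$_0$), we have $\ell-1\le\sum_{e:\,s_e\le t_0}z_es_e\le W/998$. Thus $\sum z_e(c_e+z_e-2)\le-0.24W$. Substituting in \eqref{eq:psi}, and using $\psi_e\ge1/2$ and $0\le c_e+z_e<5/2$, we get
\begin{equation}\label{eq:last}
\Phi_v\le-0.24W+O(pW)-\frac{2\theta}km-\frac\theta2\sum q_e+\frac{4\theta}k\Lambda_v.
\end{equation}

By \eqref{eq:mass}, only (C$_0$) and (C$_1$) can contribute to $\Lambda_v$. An edge assigned to (C$_1$) adds at most $8/k$ to \eqref{eq:last}. In that event $W\ge0.998\,z(G_1)\ge499/k$, so the addition is at most $0.02W$.

Suppose that an edge $f$ is assigned to (C$_0$). Then $\ell\ge1$, so $2-m\le2\ell-m=T_L-T_S\le W$. Since $s_f>t_0$, we also have $|\phi_f-1|=O(p\,|1-2s_f|)$. Hence
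\[
\frac{4\theta}k\phi_f-\frac{2\theta}km\le\frac{2W}k+O\Big(\frac{p\,|1-2s_f|}k\Big).
\]
If $z_f\ge1/k$, the last term is $O(pW)$. If $z_f<1/k$, then $q_f\ge1/k^2$, while the last term is $o(1/k^2)$. It is then absorbed by $-\frac\theta2q_f$ in \eqref{eq:last}.

Whichever constraints receive an edge, we obtain $\Phi_v\le-(0.22-o(1))W\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Lemmas~\ref{lem:matroid} and~\ref{lem:main}, the vector $h$ of Lemma~\ref{lem:avg} satisfies the inequality required in Lemma~\ref{lem:lr} with $\alpha=2\kappa$. If $p=0$, then $h$ is rational and computable in polynomial time.

If $p>0$, the multipliers may be irrational, but we need not compute them. In this case all vertices are knapsack vertices. Hence $h=\sum_e\phi_ez_eh^e$, where $h^e$ is the unit vector of $e$ plus $\sum_{v\in e}a_{v,e}$. Each $h^e$ is rational, and $h^e(M)\ge1$ for every maximal $M$. The first inequality of Lemma~\ref{lem:avg} shows that $(h^e)^\T z\le2\kappa$ for some $e$. We find such an edge by enumeration and use $h^e$.

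In both cases, Lemma~\ref{lem:lr} returns $M\in\mathcal F$ with $2\kappa\,w(M)\ge w^\T(2x^\star/\sigma)$. That is, $w(M)\ge\LPOPT/(\sigma\kappa)$.
\end{proof}

\section{Tightness Result}\label{sec:tight}

We use the projective plane example of \cite{FKS,P}, with capacities adjusted as in the triangle example of \cite{PG}.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $H$ be the projective plane of order $k-1$, with its lines as edges. For $k=2$, take the triangle. There are $k^2-k+1=k\kappa$ edges, every vertex lies in $k$ of them, and any two edges intersect. Give every edge demand and weight $1$, and give every vertex the same rational capacity $b\in[1,2-\beta)$.

The no-bottleneck assumption holds, and $x_e=b/k$ is feasible in \eqref{eq:lp} with value $b\kappa$. Since $b+\beta<2$, even the enlarged capacities allow only one edge to be selected. Letting $b$ tend to $2-\beta$ proves the proposition.
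\end{proof}

\end{document}
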